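# A factorization theorem for induced modules, with an application to a conjecture of Guilhot and Lecouvey

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilhot and Lecouvey conjectured that two irreducible representations of a Levi subgroup have isomorphic induced modules only if they are conjugate under the normalizer of that subgroup. We settle this conjecture for every simple group: it is true in types $A_n$, $B_2$, $C_3$, $D_4$, $G_2$, and false in all other types. For the spin and symplectic groups we furthermore classify the isomorphisms between modules induced from irreducible representations of connected subgroups of maximal rank (in type $D$, up to the diagram automorphism). The non-trivial ones all come from a generic form of the Ciucu–Krattenthaler factorization of Schur functions in reciprocal variables.

## 1. Introduction

In this paper we determine for which groups an irreducible representation of a Levi subgroup can be recovered from its induced module. (The definitions are collected in Section 2.) Let $G$ be a compact, simply connected, simple Lie group with Weyl group $W$, and let $L$ be a standard Levi subgroup with positive roots $\Phi_L^+$. We write $\operatorname{Ind}(L,\mu)$ for the $G$-module induced from the irreducible $L$-module of highest weight $\mu$. Thus $\operatorname{Ind}(L,\mu)\cong\operatorname{Ind}(L,\nu)$ means that the two $L$-modules have the same multiplicity in every irreducible $G$-module.

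Call $\mu$ and $\nu$ *associate* if $\nu=u\mu$ for some $u\in W$ with $u\Phi_L^+=\Phi_L^+$. Associate weights give isomorphic induced modules. Guilhot and Lecouvey [5] conjectured the converse, as an analogue for branching coefficients of Rajan's theorem on tensor products [7].

**Conjecture.** *If $\operatorname{Ind}(L,\mu)\cong\operatorname{Ind}(L,\nu)$, then $\mu$ and $\nu$ are associate.*

Our first theorem decides it in every type.

**Theorem 1.** *The conjecture holds for all Levi subgroups of $G$ if and only if $G$ is of type $A_n$, $B_2$, $C_3$, $D_4$ or $G_2$.*

In the usual coordinates, the three basic counterexamples are
$$
\begin{array}{c|c|c|c}
G&\operatorname{Lie}(L)_{\mathbb C}&\mu&\nu\\ \hline
B_3&\mathfrak{gl}_2\oplus\mathfrak{so}_3&(\tfrac32,\tfrac12\mid\tfrac12)&(\tfrac12,\tfrac12\mid\tfrac32)\\
C_4&\mathfrak{gl}_3\oplus\mathfrak{sp}_2&(1,1,0\mid1)&(1,1,-1\mid0)\\
D_5&\mathfrak{gl}_3\oplus\mathfrak{so}_4&(0,0,0\mid1,1)&(1,1,0\mid0,0)
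\end{array}\tag{1.1}
$$

For the classical groups we can say what replaces the conjecture. Here the two subgroups may be different, and they need not be Levi subgroups. In Section 2 we attach to a subgroup $H$ and a highest weight $\mu$ a finite multiset, the *symbol*, which is read off directly from the coordinates of $\mu+\rho_H$.

**Theorem 2.** *Let $G$ be of type $B_n$, $C_n$ or $D_n$, and let $H,H'$ be closed connected subgroups containing a maximal torus. In types $B_n$ and $C_n$, the pairs $(H,\mu)$ and $(H',\nu)$ have the same symbol if and only if $\operatorname{Ind}(H,\mu)\cong\operatorname{Ind}(H',\nu)$. In type $D_n$, they have the same symbol if and only if $\operatorname{Ind}(H,\mu)$ is isomorphic to $\operatorname{Ind}(H',\nu)$ or to its twist by the diagram automorphism that changes the sign of the last coordinate.*

The idea behind both theorems comes from Ciucu and Krattenthaler [3]. They showed that a rectangular Schur function in $z_1^{\pm1},\dots,z_q^{\pm1}$ is a product of two orthogonal or symplectic characters. Ayyer and Behrend [2] extended this to further shapes. We encode an induced module by a product of determinants with generic entries, one for each factor of the subgroup. The determinant of a unitary factor can split, in the manner of [3], into two determinants of orthogonal or symplectic type. These halves can then be exchanged between different factors, which produces (1.1). Most of the work consists in showing that there are no other splittings.

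Guilhot and Lecouvey proved their conjecture in type $A$, and in the other types under additional hypotheses on the weights. Gerber, Guilhot and Lecouvey [4] obtained an injectivity theorem in type $C$ from a generalised Howe duality, in which highest weights are tuples of partitions. For such weights the conjecture is indeed true (see Theorem 3), while our example in type $C$ has a negative coordinate.

For $\mu=0$, the induced module is the *dimension datum* of $H$. Its encoding by polynomials goes back to Larsen and Pink [6]. An, Yu and Yu [1] used a determinant factorization to show that $U(2q+1)$ and $Sp(q)\times SO(2q+2)$ have the same dimension datum, and Yu [9] extended that coincidence to self-dual highest weights. In these examples the two subgroups are different, so they do not bear on the conjecture.

Section 3 contains the factorization and irreducibility results, and Theorems 1 and 2 are deduced from them in Section 4. In Section 5 we interpret a family of coincidences in terms of orientations of graphs. Section 6 gives two classes of weights for which the conjecture remains valid. We do not classify the coincidences in types $E$ and $F$.

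## 2. Induced modules and determinants

Let $P$ be the weight lattice of $G$. Let $H$ be a closed connected subgroup containing the maximal torus, with Weyl group $W_H$ and half sum of positive roots $\rho_H$. For an $H$-dominant $\mu\in P$, the module $\operatorname{Ind}(H,\mu)$ contains each irreducible $G$-module $V_\lambda$ as often as $V_\lambda|_H$ contains the irreducible $H$-module of highest weight $\mu$. By Weyl's character formula for $H$, this multiplicity is
$$\sum_{w\in W_H}\operatorname{sgn}(w)\,\dim V_\lambda(\mu+\rho_H-w\rho_H),$$
where $V_\lambda(\xi)$ denotes a weight space. The characters of $G$ and the orbit sums span the same space. Hence, as in [5, 6, 9], the module $\operatorname{Ind}(H,\mu)$ determines and is determined by the formal sum of $W$-orbits
$$F(H,\mu)=\sum_{w\in W_H}\operatorname{sgn}(w)\,[\mu+\rho_H-w\rho_H].\tag{2.1}$$
Since $\mu+\rho_H$ is regular and dominant for $H$, the term $[\mu]$ has strictly smaller norm than all other terms.

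Let now $G$ be of type $B_n$, $C_n$ or $D_n$. Take indeterminates $x_t$, $t\in\frac12\mathbb Z$, subject only to $x_{-t}=x_t$. Replacing $[\xi]$ by $x_{\xi_1}\cdots x_{\xi_n}$ in (2.1) gives a polynomial $X(H,\mu)$. By the remark on norms, two such polynomials are equal as soon as they are proportional. In types $B$ and $C$, the polynomial $X$ carries the same information as $F$.

In type $D$ we also take indeterminates $y_t$ with $y_{-t}=-y_t$, and we define $Y(H,\mu)$ in the same way. An orbit of the group of all signed permutations is either a single $W$-orbit, whose $y$-monomial is zero, or the union of two $W$-orbits with opposite $y$-monomials. Therefore $F$ is equivalent to the pair $(X,Y)$. The twist in Theorem 2 replaces $(X,Y)$ by $(X,-Y)$.

**Blocks.** After a signed permutation, the coordinates split into blocks such that the root system of $H$ is a union of standard root systems, one on each block. A block of size $k$ has type $A_{k-1}$, $B_k$, $C_k$ (with $k\ge1$) or $D_k$ (with $k\ge2$). We use the standard positive roots on each block, and we let $l=(l_1>\dots>l_k)$ be the restriction of $\mu+\rho_H$ to the block. Put $l^*=(-l_k,\dots,-l_1)$, $c_j=\frac{k+1}2-j$, and
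$$\Delta(l)=\det_{1\le i,j\le k}(x_{l_i-c_j}).$$
Note that $\Delta(l^*)=\Delta(l)$. For $k$-element sets $R,K\subset\frac12\mathbb Z_{\ge0}$, listed in decreasing order, put
$$\Delta^\pm(R,K)=\det_{a\in R,\;b\in K}(x_{a-b}\pm x_{a+b})=\Delta^\pm(K,R).$$
Finally, let
$$\beta_k=\{\tfrac12,\tfrac32,\dots,k-\tfrac12\},\qquad\gamma_k=\{1,2,\dots,k\},\qquad\delta_k=\{0,1,\dots,k-1\}.$$
The sum (2.1) factors over the blocks. With $R=\{|l_1|,\dots,|l_k|\}$, a block of type $A$, $B$, $C$, $D$ contributes to $X(H,\mu)$ the factor
$$\Delta(l),\qquad\Delta^-(R,\beta_k),\qquad\Delta^-(R,\gamma_k),\qquad\tfrac12\Delta^+(R,\delta_k),\tag{2.2}$$
respectively.

**Symbols.** We assign *labels* to the blocks. A block of type $B$, $C$, $D$ has the single label $\{R,\beta_k\}^-$, $\{R,\gamma_k\}^-$, $\{R,\delta_k\}^+$, respectively. Such a label is an unordered pair of sets together with a sign.

A block of type $A$, or its sequence $l$, is *special* if the set of entries of $l$ has one of the forms below. In that case the block has the two labels shown. Here $S$ is a set of positive numbers, $\pm S=S\cup(-S)$, and $\theta\in\{\frac12,-\frac12\}$.
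$$
\begin{array}{c|c|c|ll}
&k&\text{entries of }l&\text{labels}\\ \hline
\text{(i)}&2q&\pm S&\{S,\beta_q\}^-,&\{S,\beta_q\}^+\\
\text{(ii)}&2q&\pm S\cup\{0,e\}&\{S\cup\{|e|\},\beta_q\}^-,&\{S\cup\{0\},\beta_q\}^+\\
\text{(iii)}&2q+1&\pm S\cup\{e\}&\{S,\gamma_q\}^-,&\{S\cup\{|e|\},\delta_{q+1}\}^+\\
\text{(iv)}&2q&(\pm S)+\theta&\{S,\gamma_q\}^-,&\{S,\delta_q\}^+\\
\text{(v)}&2q+1&(\pm S\cup\{0\})+\theta&\{S,\beta_q\}^-,&\{S\cup\{0\},\beta_{q+1}\}^+
\end{array}
$$
Labels consisting of empty sets are omitted. In particular, a block of type $A$ and size $1$ is special and has one label. If $l$ fits two rows of the table, the labels agree, by Lemmas 1 and 2 below. A non-special block of type $A$ has the single label $\{l,l^*\}$.

The *symbol* of $(H,\mu)$ is the multiset of the labels of all blocks. The *polynomial* of the label $\{R,K\}^\pm$ is $\Delta^\pm(R,K)$, and that of $\{l,l^*\}$ is $\Delta(l)$.

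## 3. Auxiliary results

We show in this section that the symbol lists the irreducible factors of $X(H,\mu)$ over $\mathbb C$. The sign $\propto$ means equality up to a non-zero constant. Each variable $z$ or $z_s$ comes with a fixed square root, and evaluation at $1$ uses the square root $1$.

**Lemma 1.** *If $l$ is special, then $\Delta(l)$ is the product of the polynomials of its labels, multiplied by $\pm1$ in case (i) and by $\pm\frac12$ in the other cases.*

*Proof.* Index the rows by the numbers $l_i$ and the columns by the numbers $c_j$. In cases (i)–(iii), replace each pair of rows with opposite non-zero indices by their sum and difference, and do the same with the columns.

Before the column operations, a sum row is an even function of the column index, as is the row with index $0$, and a difference row is an odd function. After these operations, the even rows therefore vanish in the difference columns, and the odd rows vanish in all the other columns.

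In cases (i) and (iii) there are $q$ odd rows and $q$ difference columns. In case (ii) there are $q$ even rows and $q$ sum columns. So the matrix is block triangular. After factors $\pm1$, $\pm2$ and $\frac12$ are removed from rows and columns, its diagonal blocks are the two asserted matrices. Each pair operation multiplies the determinant by $\pm2$, and collecting these factors gives the stated constants.

In cases (iv) and (v), subtract $\theta$ from all row and column indices, which does not change the matrix. The row indices are now symmetric about $0$, and the column indices have the form (ii), respectively (iii). The same argument applies to the transpose. ∎

For $k=2q$, the substitution $x_t=\sum_{s=1}^q(z_s^t+z_s^{-t})$ turns $\Delta(l)$ into a Schur function in the $z_s^{\pm1}$, up to Vandermonde factors. For rectangular shapes, cases (i) and (iv) then become Theorems 1 and 2 of [3]. The same substitution, with a weight attached to each summand, is our main tool from here on.

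**Lemma 2.** *The polynomials of the labels $\{R,K\}^\pm$ are irreducible. Different labels of this kind have non-proportional polynomials.*

*Proof.* Let $k=|R|$ and $N_R^\pm=\det_{1\le s\le k,\,a\in R}(z_s^a\pm z_s^{-a})$. This is non-zero, since $0\notin R$ when the sign is minus, and its leading monomial determines $R$. The substitution $x_t=\sum_{s=1}^kw_s(z_s^t+z_s^{-t})$ gives
$$\Delta^\pm(R,K)\longmapsto(\pm1)^k\,w_1\cdots w_k\,N_R^\pm N_K^\pm.\tag{3.1}$$
A factor of degree $d$ is homogeneous, so it becomes a monomial of degree $d$ dividing $w_1\cdots w_k$, times a function of the $z_s$. It is also invariant under permutations of the pairs $(w_s,z_s)$. Hence $d=0$ or $d=k$, which proves irreducibility.

Suppose that two labels have proportional polynomials. They have the same $k$. They also have the same sign, since setting $z_1=1$ annihilates $N^-_R$ but not $N_R^+$. Thus, omitting the sign, $N_RN_K\propto N_{R'}N_{K'}$. Here $K,K'\in\{\beta_k,\gamma_k\}$ for the minus sign, and $K,K'\in\{\delta_k,\beta_k\}$ for the plus sign. If $K=K'$, then $R=R'$. Otherwise we may assume $K'=K+\frac12$.

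By linearity in the columns,
$$N_{R'}\prod_{s=1}^k(z_s^{1/2}+z_s^{-1/2})=\sum_{\epsilon\in\{\pm1/2\}^k}N_{R'+\epsilon}.\tag{3.2}$$
An entry $-\frac12$ can occur on the right only for the plus sign, and it may then be replaced by $\frac12$. Every non-zero term has its entries in decreasing order, so there is no cancellation.

The set $R'+\frac12$ always occurs in (3.2). A second set occurs exactly when $R'\ne K$: one lowers an entry that has a gap below it or, if there is no gap, the smallest entry. Taking $K$ in place of $R'$ gives $N_{K'}\propto N_K\prod_s(z_s^{1/2}+z_s^{-1/2})$. So the left-hand side of (3.2) is proportional to $N_R$. This forces $R'=K$ and $R=K'$, and the labels coincide. ∎

Before turning to $\Delta(l)$, we introduce some notation. Write $k=2q+\eta$ with $\eta\in\{0,1\}$. Let $\mathcal F$ be the span of the $z^{l_i}$ and $\mathcal G$ the span of the $z^{-c_j}$. Let $\varphi$ be the linear map with $\varphi(z^t)=x_t$. Its kernel consists of the *antisymmetric* Laurent polynomials, those with $f(z^{-1})=-f(z)$. Then $\Delta(l)$ is the determinant of the bilinear form $\varphi(fg)$ on $\mathcal F\times\mathcal G$. The substitution
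$$x_t\longmapsto x_t+\eta w_0+\sum_{s=1}^rw_s(z_s^t+z_s^{-t})\tag{3.3}$$
adds to this form the form
$$\eta w_0f(1)g(1)+\sum_{s=1}^r w_s\big(f(z_s)g(z_s)+f(z_s^{-1})g(z_s^{-1})\big).$$
So $\Delta(l)$ acquires degree at most $1$ in $w_0$ and at most $2$ in each other $w_s$.

The $k$ evaluations at $z_1^{\pm1},\dots,z_q^{\pm1}$, and at $1$ if $\eta=1$, are linearly independent on $\mathcal F$. Indeed, the coefficient of $z_1^{l_1-l_k}$ in their determinant is, up to sign, the analogous determinant for $l^\circ=(l_2,\dots,l_{k-1})$, and induction applies. The same holds for $\mathcal G$. Consequently, if we apply (3.3) with $r=q$ and then set all $x_t=0$, we obtain
$$\Delta(l)\longmapsto w_0^\eta(w_1\cdots w_q)^2\times(\text{a non-zero function of the }z_s).\tag{3.4}$$
In particular, $\Delta(l)\neq0$.

**Lemma 3.** *If $l$ is not special, then $\Delta(l)$ is irreducible.*

*Proof.* We have $q\ge1$. Suppose that $\Delta(l)=Q_1Q_2$ with non-constant factors.

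*Step 1: reduction to a quadratic form.* By symmetry in the pairs $(w_s,z_s)$, the specialization (3.4) sends each $Q_i$ to $w_0^{a_i}(w_1\cdots w_q)^{j_i}$ times a function of the $z_s$. If $j_i=0$, then $Q_i$ is a linear form whose image does not involve $w_1$. This is impossible, because the functions $z_1^t+z_1^{-t}$, $t\ge0$, are linearly independent. So $j_1=j_2=1$, and we may assume $a_1=\eta$, $a_2=0$. In particular, $\deg Q_1=q+\eta$ and $\deg Q_2=q$.

Now apply (3.3) with $r=q-1$, keeping the $x_t$. The previous specialization is recovered by putting $x_t=w_q(z_q^t+z_q^{-t})$. Hence both factors have positive degree in each of $w_1,\dots,w_{q-1}$, and $Q_1$ has degree at least $\eta$ in $w_0$. By the degree bounds for $\Delta(l)$, both factors have degree exactly $1$ in each of $w_1,\dots,w_{q-1}$, and their degrees in $w_0$ are $\eta$ and $0$. It follows that the coefficient of $w_0^\eta(w_1\cdots w_{q-1})^2$ in $\Delta(l)$ is a product of two linear forms in the $x_t$.

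Give $z_1,\dots,z_{q-1}$ generic complex values. Let $\mathcal F_0\subseteq\mathcal F$ and $\mathcal G_0\subseteq\mathcal G$ be the two-dimensional subspaces of elements vanishing at all $z_s^{\pm1}$, and at $1$ if $\eta=1$. Extend bases of these subspaces by vectors dual to the evaluations. One sees that the above coefficient is proportional to the determinant of $\varphi(fg)$ on $\mathcal F_0\times\mathcal G_0$. So this determinant is a quadratic form of rank at most $2$.

Consider the kernel of $f\otimes g\mapsto\varphi(fg)$ on $\mathcal F_0\otimes\mathcal G_0$. If it were zero, the quadratic form would have rank $4$. If it were spanned by a tensor of rank $2$, the form would have rank $3$. In all other cases the kernel contains a tensor of rank $1$. Hence $fg$ is antisymmetric for some non-zero $f\in\mathcal F_0$ and $g\in\mathcal G_0$.

Up to a scalar, every non-zero element of $\mathcal G_0$ has the form
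$$g=(z^{-1/2}+\tau z^{1/2})\,(z^{1/2}-z^{-1/2})^\eta\prod_{s=1}^{q-1}(z+z^{-1}-z_s-z_s^{-1}),\qquad\tau\in\mathbb P^1,$$
where the first factor is $z^{1/2}$ for $\tau=\infty$. Let $\mathcal F(\tau)$ be the space of all $f\in\mathcal F$ such that

- $(z^{-1/2}+\tau z^{1/2})f$ is antisymmetric, if $\eta=0$;
- $(z^{-1/2}+\tau z^{1/2})f$ is symmetric and $f(1)=0$, if $\eta=1$.

This space does not depend on the $z_s$. We have proved:

$(*)$ *For generic $z_1,\dots,z_{q-1}$, some non-zero $f\in\bigcup_\tau\mathcal F(\tau)$ vanishes at all the $z_s$.*

*Step 2: $\dim\mathcal F(\tau)\le q-1$ for all $\tau$.* Call $t>0$ *paired* if both $t$ and $-t$ are entries of $l$, and let $p$ be the number of paired $t$. Let $\zeta=1$ if $0$ is an entry of $l$, and $\zeta=0$ otherwise. Since $l$ is not of the form (i), (ii) or (iii),
$$p+\zeta\le q-1\quad\text{if }\eta=0,\qquad\qquad p\le q-1\quad\text{if }\eta=1.\tag{3.5}$$

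The dimension of a space of Laurent polynomials is the number of different highest exponents of its non-zero elements. For $\tau\ne0,\infty$, the highest and lowest exponents of a non-zero $f\in\mathcal F(\tau)$ are opposite. So the highest exponent is paired, or else $f$ is constant, and the latter is excluded when $\eta=1$. The bound now follows from (3.5).

For $\tau=0,\infty$, the space is obtained by a shift from the antisymmetric Laurent polynomials with exponents among the $l_i\mp\frac12$ (if $\eta=0$), or from the symmetric ones that vanish at $1$ (if $\eta=1$). Its dimension reaches $q$ only if $l$ has the form (iv), respectively (v).

For $q=1$ this already contradicts $(*)$, so let $q\ge2$.

*Step 3: $\dim\mathcal F(-2)\le q-2$.* Let $0\ne f\in\mathcal F(-2)$. The polynomials $z^{-1/2}-2z^{1/2}$ and $z^{1/2}-2z^{-1/2}$ are coprime, and they are exchanged by $z\mapsto z^{-1}$. Therefore $f=(z^{1/2}-2z^{-1/2})h$, where $h$ is antisymmetric if $\eta=0$, and symmetric with $h(1)=0$ if $\eta=1$. In terms of coefficients,
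$$f_t=h_{t-1/2}-2h_{t+1/2}.$$
The highest exponent $t_0$ of $f$ is paired. If $\eta=0$ and $\zeta=1$, the claim follows from (3.5). In the remaining cases it suffices, again by (3.5), to show that $t_0$ is not the smallest paired number.

Let $\eta=\zeta=0$, and let $v$ be the least positive exponent of $h$. Since $0=f_0=-3h_{1/2}$, we have $v\ge1$. Then $f_{v-1/2}=-2h_v$ and $f_{-v+1/2}=-h_v$ are non-zero. So $v-\frac12$ is paired, and it is smaller than $t_0$.

Let $\eta=1$, and suppose that $t_0$ is the smallest paired number. For $0<t<t_0$, one of $f_t$ and $f_{-t}$ vanishes, whence $h_{t-1/2}=2^{\pm1}h_{t+1/2}$. Thus all non-zero coefficients of $h$ are positive multiples of its leading coefficient. This contradicts $h(1)=0$.

*Step 4: conclusion.* By semicontinuity, $\dim\mathcal F(\tau)\le q-2$ for all but finitely many $\tau$. Together with Step 2, this shows that the lines $\mathbb Cf$ in $\bigcup_\tau\mathcal F(\tau)$ form a family of dimension at most $q-2$. Each such $f$ has finitely many zeros. So the $(q-1)$-tuples of zeros of these $f$ form a set of dimension at most $q-2$, contradicting $(*)$. ∎

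**Lemma 4.** *If $\Delta(l)\propto\Delta(l')$, then $l'=l$ or $l'=l^*$. For $k\ge2$, the polynomial $\Delta(l)$ is not proportional to any $\Delta^\pm(R,K)$.*

*Proof.* The degree determines $k$. We use induction on $k$, the cases $k\le1$ being clear.

Substitute $x_t\mapsto x_t+w(z^t+z^{-t})$. By Laplace expansion, the coefficient of $w^2$ in $\Delta(l)$ has highest term $\pm z^{l_1-l_k+k-1}\Delta(l^\circ)$, which is non-zero. The matrix of $\Delta^\pm(R,K)$ changes by a matrix of rank one, so its determinant has degree at most $1$ in $w$. This proves the second assertion. It also shows that $l_1-l_k=l_1'-l_k'$ and $\Delta(l^\circ)\propto\Delta(l'^\circ)$.

Applying $*$ if necessary, assume that $l_1\ge-l_k$ and $l_1'\ge-l_k'$. The largest index of a variable in the matrix of $\Delta(l)$ is $m=l_1+c_1$. If $l_1>-l_k$, then $x_m$ occurs once, with cofactor $\pm\Delta(l_2-\frac12,\dots,l_k-\frac12)$. If $l_1=-l_k$, then $x_m^2$ has coefficient $\pm\Delta(l^\circ)$. In both cases $x_m$ occurs in $\Delta(l)$. Hence $l_1=l_1'$ and $l_k=l_k'$.

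By induction, $l'^\circ$ equals $l^\circ$ or $(l^\circ)^*$. We are done unless $l_1>-l_k$ and $l'^\circ=(l^\circ)^*\ne l^\circ$. In that case $l_2'=-l_{k-1}$. On the other hand, induction applied to the cofactors of $x_m$ gives $l_2'-\frac12=-(l_k-\frac12)$. Thus $l_{k-1}=l_k-1$, which is absurd. ∎

The last lemma deals with the second polynomial needed in type $D$.

**Lemma 5.** *Let $G$ be of type $D_n$.*

*(a) If $(H,\mu)$ and $(H',\nu)$ have the same symbol, then $Y(H,\mu)=\pm Y(H',\nu)$.*

*(b) Let $\mu\in\mathbb Z^n$. Then $Y(H,\mu)=0$ if and only if there is a block of type $A$ and odd size with $l=l^*$, or a block of type $D$ with $l_k=0$.*

*Proof.* (a) By (2.2) and Lemma 1, the two polynomials $X$ are proportional, hence equal. So $\mu$ and $\nu$ both lie in $\mathbb Z^n$ or both lie in $(\mathbb Z+\frac12)^n$. In the second case, the substitution $x_t=(-1)^{t-1/2}y_t$ is consistent with $x_{-t}=x_t$. It turns $X$ into $\pm Y$, because all roots have even coordinate sum. The assertion follows.

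In the first case, $Y$ is, up to sign, the product of the factors (2.2) with $y$ in place of $x$. Only the special forms (i), (iii) and (iv) can occur. For these, the proof of Lemma 1 goes through for the $y_t$, with the same constants up to sign. The only change is that sums are now odd and differences even, and that in (iv) the column with index $0$ is odd.

The two sets in a label $\{R,K\}^\pm$ now lie in the same coset of $\mathbb Z$. So the label determines the ordered pair $(R,K)$ with $K\in\{\beta_k,\gamma_k,\delta_k\}$. Thus $X$ is $\pm2^{-r}$ times the product of the polynomials of the labels, and $Y$ is $\pm2^{-r}$ times the product of their $y$-analogues, with the same $r$. Since $X(H,\mu)=X(H',\nu)$, the exponent $r$ is the same for both pairs.

(b) Substitute $y_t=\sum_sw_s(z_s^t-z_s^{-t})$. With $k$ summands, the factor of a block of type $D$ becomes proportional to $w_1\cdots w_kN_R^-N_{\delta_k}^+$. This is non-zero unless $0\in R$, in which case the original matrix has a zero row. With $k/2$ summands, the factor of a block of type $A$ and even size becomes non-zero, as in (3.4).

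Consider a block of type $A$ and odd size. If $l=l^*$, then reversing the rows and the columns negates the matrix, so its determinant vanishes. If $l_1\ne-l_k$, then the variable of largest index occurs once, and its cofactor is a determinant of the same kind and of even size, hence non-zero. If $l_1=-l_k$ and $l\ne l^*$, then the square of that variable has as coefficient, up to sign, the determinant for $l^\circ$. This is non-zero by induction. ∎

## 4. Proofs of theorems

*Proof of Theorem 2.* By (2.2) and Lemma 1, the polynomial $X(H,\mu)$ is proportional to the product of the polynomials of the labels in its symbol. By Lemmas 2–4, these polynomials are irreducible, and different labels give non-proportional ones. By unique factorization, two symbols agree if and only if the two polynomials $X$ are proportional, that is, equal. This settles types $B$ and $C$. In type $D$ we use Lemma 5(a) in addition. ∎

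*Proof of Theorem 1.* We begin with the counterexamples. In the three rows of (1.1), the weights $\mu+\rho_L$ and $\nu+\rho_L$ are
$$(2,0\mid1),\ (1,0\mid2);\qquad(2,1,-1\mid2),\ (2,1,-2\mid1);\qquad(1,0,-1\mid2,1),\ (2,1,-1\mid1,0).$$
In each row, both weights have the same symbol, namely
$$
\begin{array}{llll}
B_3:&\{\{1\},\beta_1\}^-,&\{\{2\},\beta_1\}^-,&\{\{0\},\beta_1\}^+;\\
C_4:&\{\{1\},\gamma_1\}^-,&\{\{2\},\gamma_1\}^-,&\{\{1,2\},\delta_2\}^+;\\
D_5:&\{\{1\},\gamma_1\}^-,&\{\{0,1\},\delta_2\}^+,&\{\{1,2\},\delta_2\}^+.
\end{array}
$$
For instance, in type $B_3$ both polynomials $X$ equal $x_{1/2}(x_{1/2}-x_{3/2})(x_{3/2}-x_{5/2})$. In type $D_5$ both polynomials $Y$ vanish, by Lemma 5(b). So the induced modules are isomorphic in all three cases.

The values of $\mu$ and $\nu$ on the simple coroots of $L$ are
$$(1,1),\ (0,3);\qquad(0,1,1),\ (0,2,0);\qquad(0,0,0,2),\ (0,1,0,0).$$
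An element of $W$ that preserves $\Phi_L^+$ permutes these coroots. Hence $\mu$ and $\nu$ are not associate.

Every connected Dynkin diagram other than $A_n,B_2,C_3,D_4,G_2$ has a subdiagram $J$ of type $B_3$, $C_4$ or $D_5$. Let $L$ have the simple roots in $J$ prescribed by (1.1). Choose $\hat\mu\in P$ with the same values as $\mu$ on the simple coroots in $J$. In (1.1) the difference $\nu-\mu$ lies in the root lattice, so we can put $\hat\nu=\hat\mu+(\nu-\mu)$.

All weights occurring in (2.1) for $\hat\mu$ and $\hat\nu$ have the same component orthogonal to the roots in $J$. The two sums therefore agree already as sums of orbits of the Weyl group of $J$. Hence $\operatorname{Ind}(L,\hat\mu)\cong\operatorname{Ind}(L,\hat\nu)$. The two weights are not associate, for the same reason as before.

It remains to prove the conjecture in the five other cases. Assume that $\operatorname{Ind}(L,\mu)\cong\operatorname{Ind}(L,\nu)$. The terms of least norm in (2.1) show that $\nu\in W\mu$.

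*Type $A_n$.* This case is due to [5]; we include a short proof. Represent $\mu$ and $\nu$ by integer vectors with the same coordinate sum. Then (2.1) is encoded by the product over the blocks of $\det(x_{l_i-c_j})$, where now all $x_t$, $t\in\mathbb Z$, are independent. The substitution $x_t=\sum_{s=1}^kw_sz_s^t$ shows, as in (3.1), that each factor is irreducible and determines $l$. So $\mu$ and $\nu$ differ by a permutation of blocks of equal size.

*Types $B_2$ and $G_2$.* The cases where $L$ is the torus or $G$ are clear. If $\Phi_L^+=\{\alpha\}$, then $F(L,\mu)=[\mu]-[\mu+\alpha]$. Hence $|\mu|=|\nu|$ and $(\mu,\alpha)=(\nu,\alpha)$. So $\nu$ is $\mu$ or its mirror image in the line $\mathbb R\alpha$. This reflection fixes $\alpha$, and it lies in $W$ because there is a root orthogonal to $\alpha$.

*Types $C_3$ and $D_4$.* In type $D_4$, by applying diagram automorphisms, we may assume that $\mu,\nu\in\mathbb Z^4$ and that the blocks of $L$ are in standard position. So the weights have integer coordinates in both types, and $L$ has at most one block that is not of type $A$.

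Say that two blocks *match* if they have the same type and size, and if their sequences $l$ agree up to $*$ in type $A$, exactly in type $C$, and up to the sign of $l_k$ in type $D$. A block of given type and size is determined up to matching by its own labels. We claim that the blocks of $\mu$ can be matched bijectively with those of $\nu$.

The two symbols agree. Non-special blocks of type $A$ are identified by their labels. So are blocks of the form (i), since no other block has a label containing a set $\beta_q$. We match these blocks and discard them. The remaining blocks have the same types and sizes on both sides. Writing $m^\pm$ for a label $\{R,K\}^\pm$ with $|R|=m$, their labels are as follows.

| block | $A$, size 1 | $A$, size 2 | $A$, size 3 | $A$, size 4 | $C_m$ | $D_m$, $m\ge2$ |
|---|---|---|---|---|---|---|
| labels | $1^+$ | $1^-,1^+$ | $1^-,2^+$ | $2^-,2^+$ | $m^-$ | $m^+$ |

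Suppose that a block of type $A$ and size $2$ remains. It has the form (iv), so either one of its labels determines it. In type $D_4$, all labels $1^-$ come from such blocks. In type $C_3$ there is just one other block, and it cannot supply both a label $1^-$ and a label $1^+$. So the blocks of type $A$ and size $2$ can be matched and discarded.

The labels $1^+$ now identify the blocks of type $A$ and size $1$. After these are discarded, at most one block is left on each side. This proves the claim.

The matching gives a signed permutation $u$ with $u\Phi_L^+=\Phi_L^+$ and $u\mu=\nu$. We are done, unless $G$ is of type $D_4$ and $u$ changes an odd number of signs. In that case $Y(L,\mu)=Y(L,\nu)=-Y(L,\mu)$, so one of the blocks described in Lemma 5(b) is present. Let $u'$ act on that block by $*$, respectively by changing the last sign. Then $u'$ changes an odd number of signs and preserves both $\Phi_L^+$ and $\mu$. Hence $uu'\in W$ is the required element. ∎

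## 5. Combinatorial interpretations

For one family of Levi subgroups, Theorem 2 becomes a statement about graphs. Let $G$ be of type $C_{3r}$ and $L=U(3)^r$. Let $\Gamma$ be a simple graph with $r$ edges whose vertices are positive integers. Given an orientation $o$ of $\Gamma$, we define a weight $\mu_o$ by assigning to each arc $a\to e$ a block whose sequence $l$ has the entries $a,-a,e$.

An element of $W$ that preserves $\Phi_L^+$ can only permute the blocks and apply $*$ to some of them. Hence the $2^r$ weights $\mu_o$ are pairwise non-associate.

The arc $a\to e$ has the labels $\{\{a\},\gamma_1\}^-$ and $\{\{a,e\},\delta_2\}^+$. The first records its tail, and the second records the underlying edge. By Theorem 2,
$$\operatorname{Ind}(L,\mu_o)\cong\operatorname{Ind}(L,\mu_{o'})\iff o\text{ and }o'\text{ have the same out-degree at every vertex}.$$

Stanley [8] showed that the number of out-degree vectors of orientations of a graph equals the number of its acyclic sets of edges. So the number of different induced modules obtained from $\Gamma$ is the number of forests in $\Gamma$. If $\Gamma$ consists of $s$ disjoint triangles, then its $2^s$ cyclic orientations all give the same induced module. Thus the number of pairwise non-associate weights with a given induced module can grow exponentially with the rank.

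## 6. More injectivity theorems

We close with two classes of weights for which the conjecture holds in every rank. The first contains all weights outside finitely many hyperplanes. The second is the setting of the type $C$ result in [4].

**Theorem 3.** *Let $G$ be of type $B_n$, $C_n$ or $D_n$, and suppose that $\operatorname{Ind}(L,\mu)\cong\operatorname{Ind}(L,\nu)$. Then $\mu$ and $\nu$ are associate in each of the following cases:*

*(a) $\mu$ has no special block of size at least $2$;*

*(b) $G$ is of type $C_n$, and all coordinates of $\mu$ and $\nu$ are non-negative.*

*Proof.* It suffices to match the blocks, as in the proof of Theorem 1. In type $D$, the final adjustment of signs made there works for every $\mu\in\mathbb Z^n$. For $\mu\in(\mathbb Z+\frac12)^n$ no adjustment is needed, because $\nu\in W\mu$ and $\mu$ has no zero coordinate.

(a) The labels $\{l,l^*\}$ match all blocks of type $A$ and size at least $2$. The labels $1^+$ then match the blocks of type $A$ and size $1$. At most one block remains, and it is determined by its label.

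(b) Match and discard the non-special blocks of type $A$ and the blocks of the form (i). Every remaining block of type $A$ has the form (iii) or (iv), and the inequality $l_k\ge-\frac{k-1}2$ forces $S=\gamma_q$. So all remaining blocks of type $A$ and a given even size match each other, and they can be discarded.

The minus labels of the blocks of type $A$ and odd size depend only on their sizes. After these labels are cancelled from both symbols, the remaining minus label, if there is one, determines the block of type $C$. Each remaining plus label $\{\gamma_q\cup\{|e|\},\delta_{q+1}\}^+$ determines one block of type $A$ and size $2q+1$. ∎
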